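\documentclass[12pt,twoside]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\VV}{{\mathbb V}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calQ}{{\mathcal Q}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bK}{{\mathbf K}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
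\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Adjoint ampleness]{Adjoint ampleness of the moduli part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Ambro, the moduli part of a $K$-trivial fibration
$f\colon (X,B)\to Y$ is nef on a birational model of $Y$. We show that it
is the pull back of a nef divisor $N$ on a variety $W$ with canonical
singularities, such that $N+\epsilon K_W$ is ample for all small
$\epsilon>0$. The divisor $B$ need not be effective, and the rank one
assumption is replaced by the choice of a trace. One cannot take
$\epsilon=0$, even in rank one.

As an application, we obtain adjunction with an effective boundary on the
base, up to a factor $1+\epsilon$. This reduces abundance for such
fibrations to abundance for ordinary log varieties.
\end{abstract}

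\maketitle

\setcounter{section}{-1}

\section{Introduction}

In Kodaira's formula $K_S=f^*(K_C+B_C+M_C)$ for a minimal elliptic surface,
the divisor $M_C$ is induced by an ample divisor on the $J$-line. We study
what remains of this property for the fiber spaces of Ambro~\cite{A04}.
These are contractions $f\colon X\to Y$ of proper normal complex varieties,
together with a $\Q$-divisor $B$ on $X$, possibly with negative
coefficients, such that:
\begin{itemize}
\item[(1)] $(X,B)$ is a log pair, klt over the generic point of $Y$.
\item[(2)] $\rank f_*\calO_X(\lceil \bA(X,B)\rceil)=1$.
\item[(3)] $K+B+\frac{1}{r}(\varphi)=f^*D$, for a positive integer $r$, a
rational function $\varphi$, and a $\Q$-Cartier divisor $D$ on $Y$.
\end{itemize}
The log canonical thresholds of the fibers define the {\em discriminant}
$B_Y$, and the {\em moduli part} is $M_Y=D-K_Y-B_Y$. The main result
of~\cite{A04} says that $K_Y+B_Y$ and $M_Y$ stabilize on a birational model
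$Y'$ of $Y$, and that $M_{Y'}$ is nef. It was expected there that $M_{Y'}$
is semi-ample.

If $B$ is effective on the generic fiber, then $M_{Y'}$ is
abundant~\cite{A05}, and indeed semi-ample, by the theorem of Bakker,
Filipazzi, Mauri and Tsimerman~\cite{BFMT} (see also~\cite{HLS}). For
arbitrary $B$, semi-ampleness is known when $Y$ is a curve or $M_{Y'}$ is
numerically trivial~\cite{A04,A05,FFL}. The stabilization of the
discriminant has been studied without assumption (2) by Shokurov~\cite{Sh}.

We allow arbitrary $B$, and we also dispense with (2). Let $\Lambda$ be the
generic stalk of $f_*\calO_X(\lceil \bA(X,B)\rceil)$. It is a vector space
over $\C(Y)$, which contains $1$ by (1). A {\em trace} is a linear form
$\lambda\colon\Lambda\to\C(Y)$ with $\lambda(1)=1$. The discriminant of
$\lambda$ is the componentwise infimum of the discriminants of the log pairs
$(X,B-(u))$ with $\lambda(u)=1$. Its moduli part is again $D-K_Y-B_Y$. Under
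(2) there is only one trace, and these are the divisors of~\cite{A04}. Our
main result is:

\begin{thm}\label{m}
Let $f\colon (X,B)\to Y$ satisfy (1) and (3), and fix a trace. There is a
proper birational morphism $Y'\to Y$ such that:
\begin{itemize}
\item[(i)] $K_{Y'}+B_{Y'}$ is $\Q$-Cartier, and its pull back to any higher
model $Y''$ is $K_{Y''}+B_{Y''}$.
\item[(ii)] $M_{Y'}$ is nef and $\Q$-Cartier, and its pull back to any higher
model $Y''$ is $M_{Y''}$.
\item[(iii)] There exist a contraction $g\colon Y'\to W$ onto a projective
variety with canonical singularities, and a nef $\Q$-Cartier divisor $N$ on
$W$, such that $M_{Y'}\sim_\Q g^*N$ and
$$
N+\epsilon K_W \mbox{ is ample for } 0<\epsilon\ll 1.
$$
\end{itemize}
\end{thm}

Under (2), parts (i) and (ii) are~\cite[Theorem 0.2]{A04}. The term
$\epsilon K_W$ cannot be omitted: in Section~\ref{exa} we give a fibration
in curves which satisfies (1), (2), (3), and whose moduli part is not
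abundant. We have two applications.

(A) Semi-ampleness is mostly used to replace $B_Y+M_Y$ by a boundary.
Part (iii) does this up to a scalar factor:

\begin{thm}\label{adj}
Let $f\colon X\to Y$ be a contraction of normal projective varieties, and let
$(X,B)$ be a klt log pair with $K+B\sim_\Q f^*D$, where $B$ need not be
effective. Assume that the inclusion
$\calO_Y\to f_*\calO_X(\lceil \bA(X,B)\rceil)$ splits, and that $D$ is
pseudo-effective. Then for every rational $0<\epsilon\ll1$ there is an
effective $\Q$-divisor $\Delta$ such that $(Y,\Delta)$ is klt and
$$
K_Y+\Delta\sim_\Q (1+\epsilon)D.
$$
Moreover, $D$ has a good minimal model, and $D$ is semi-ample if it is nef.
\end{thm}

Here too the statement fails for $\epsilon=0$ (Remark~\ref{eps}). The recent
abundance theorem for ordinary log varieties~\cite{OAI} is used only to obtain
the last sentence, and to assume that $D$ is pseudo-effective rather than
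$\kappa(D)\ge 0$. Theorem~\ref{m} does not depend on it.

(B) Fujita asked whether the Hodge bundle $h_*\omega_{V/Y}$ of a fiber space
is semi-ample, and Catanese and Dettweiler~\cite{CD} showed that it need not
be. Suppose that $h$ is a morphism of non-singular projective varieties,
semi-stable in codimension one and smooth outside a simple normal crossings
divisor of $Y$. By Theorem~\ref{hodge}, the tautological divisor of
${\mathbb P}(h_*\omega_{V/Y})$ has property (iii) on a birational model.

We do not prove the effective freeness conjectured in~\cite{PS} for
generically effective $B$.

The proof identifies the moduli part with an invertible quotient of a Hodge
bundle. A power of this quotient descends to a variety $W$ on which
$K_W+\Sigma+cN$ is big, where $\Sigma$ is the divisor with non-trivial local
monodromy. The main point is that the numerical dimension of $N$ drops along
$\Sigma$, so that $\Sigma$ can be removed.

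Under (2), the quotient is the last Hodge bundle of a complex variation. For
such a line bundle I claim no priority for the bigness of $K_W+cN$, or for the
plan just described. I recall arguments of this type in work on Iitaka's
conjecture, in Koll\'ar's paper~\cite{Ko} and in recent preprints of OpenAI,
although I have not been able to compare the statements. For a general
quotient, the kernel of the curvature is not a holomorphic foliation, and the
restriction to the boundary need not be a quotient of a pure limit variation.
Section~\ref{bdry} deals with these difficulties by means of a moment map.


\section{Preliminary}

We work over $\C$, with the terminology of~\cite{A04}. References to that
paper follow the numbering of its arXiv version. In particular, the
divisor $B$ of a log pair may have negative coefficients, $a(G;X,B)$ is the
log discrepancy of a valuation $G$, and klt means that all log discrepancies
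are positive. A pair $(Z,\Sigma)$ is {\em log smooth} if $Z$ is a non-singular
projective variety and $\Sigma$ is a reduced simple normal crossings divisor.
The numerical dimension of a nef divisor $N$ is denoted $\nu(N)$.

Besides the cone theorem, the base point free theorem and~\cite{BCHM}, we use
the following results.

\begin{thm}\label{quote}
Let $Z$ be a non-singular projective variety, and let $\Delta$ be a
$\Q$-divisor with simple normal crossings support and coefficients in $[0,1]$.
\begin{itemize}
\item[(a)] \cite[Theorem 1.3]{CP} If $K_Z+\Delta$ is pseudo-effective, then
every quotient of a tensor power of the orbifold cotangent bundle of
$(Z,\Delta)$ has non-negative degree on the movable classes of $Z$.
\item[(b)] \cite[Theorem 1.1]{Fu} If $g\colon Z\to W$ is a contraction onto a
non-singular projective variety and $m\Delta$ is integral, then
$g_*\calO_Z(m(K_{Z/W}+\Delta))$ is weakly positive.
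\item[(c)] (\cite{OAI}, in the form quoted in~\cite[Section 1]{HLS2}) A
projective log canonical pair with effective rational boundary and
pseudo-effective log canonical divisor has a good minimal model.
\end{itemize}
\end{thm}

The next lemma is the bigness criterion of~\cite{CP}, with a nef twist added.

\begin{lem}\label{cp}
Let $(Z,\Sigma)$ be log smooth and let $N$ be a nef $\Q$-divisor. Assume that
$\calO_Z(A)\subseteq\Omega^1_Z(\log\Sigma)^{\otimes k}$ for some $k\ge1$, and
that $A+N$ is big. Then $K_Z+\Sigma+cN$ is big for $c\gg0$.
\end{lem}

\begin{proof}
Let $n=\dim Z$ and $C=kn^{k-1}$. Choose an ample $\Q$-divisor $H$ such that
$A+N-CH$ is big. Suppose that $K_Z+\Sigma+jN+sH$ is pseudo-effective, for
integers $j\ge0$ and $s\ge1$. Let $G$ be a general member of $|m(jN+sH)|$, with
$m$ large and divisible, and set $\Delta=\Sigma+\frac1m G$. The orbifold
cotangent bundle of $(Z,\Delta)$ contains the pull back of
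$\Omega^1_Z(\log\Sigma)$, and its $k$-th tensor power has determinant
$C(K_Z+\Delta)$. By Theorem~\ref{quote}(a), $C(K_Z+\Delta)-A$ is
pseudo-effective. We add $A+N-CH$ and divide by $C$. Since $N$ is nef, we find
that $K_Z+\Sigma+(j+1)N+(s-1)H$ is big. Start with $j=0$ and $s\gg0$, and repeat
until $s=0$.
\end{proof}

\begin{lem}\label{remove}
Let $(W,\Sigma)$ be log smooth and let $N$ be a nef $\Q$-divisor such that
$\nu(N|_P)<\nu(N)$ for every component $P$ of $\Sigma$. If $K_W+\Sigma+cN$ is big
for some $c$, then $K_W+c'N$ is big for $c'\gg0$.
\end{lem}

\begin{proof}
Let $n=\dim W$ and $\nu=\nu(N)$. Choose an ample $\Q$-divisor $H$ such that
$K_W+\Sigma+cN-H$ is big, and set $A=aN+H$. It suffices to show that $A-\Sigma$
is big for $a\gg0$.

Fix an ample divisor $H'$ such that $mH'+\Sigma'$ is free for all $m\ge1$ and all
integral divisors $0\le\Sigma'\le m\Sigma$. Subtracting the components of
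$m\Sigma$ one at a time, we obtain for divisible $m$
$$
h^0(mA-m\Sigma)\ge h^0(mA)-m\sum_{P\subseteq\Sigma}h^0(P,m(A+H')|_P).
$$
Hence the volume of $A-\Sigma$ is at least $A^n-n(A+H')^{n-1}\cdot\Sigma$. The
first term is a polynomial in $a$ of degree $\nu$, with positive leading
coefficient. The second has smaller degree.
\end{proof}

\begin{lem}\label{model}
Let $N$ be a nef $\Q$-divisor on a non-singular projective variety $W$, with
$K_W+cN$ big for $c\gg0$. Then the b-divisor $\overline N$ descends to a
projective birational model $W_0$ with canonical singularities, and its trace
$N_0$ is such that $N_0+\epsilon K_{W_0}$ is ample for $0<\epsilon\ll1$.
\end{lem}

\begin{proof}
Let $n=\dim W$, let $mN$ be Cartier, and fix an integer $c>2nm$ with $K_W+cN$
big. Write $K_W+cN\sim_\Q A+E$, with $A$ ample and $E\ge 0$. For small rational
$\delta>0$ the divisor $cN+\delta A$ is ample, so
$(1+\delta)(K_W+cN)\sim_\Q K_W+\Delta$ for a klt boundary $\Delta$.
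By~\cite{BCHM}, a $(K_W+cN)$-minimal model program with scaling terminates.

Since $N$ is nef, the first extremal ray is $K_W$-negative. It contains a curve
$C$ with $-K_W\cdot C\le 2n$. Then $0\le mN\cdot C<1$, so $N\cdot C=0$. Thus the
next model is terminal, and $m\overline N$ descends to a nef Cartier divisor on
it. The same applies to each step. We reach a terminal model $W_1$, with
$\overline N=\overline{N_1}$, on which $K_{W_1}+cN_1$ is nef and big.

By the base point free theorem, $K_{W_1}+2cN_1$ and $K_{W_1}+3cN_1$ are
semi-ample. They vanish on the same curves, so they define the same birational
contraction $W_1\to W_0$. Both $K_{W_1}$ and $N_1$ are therefore pulled back from
$W_0$. It follows that $W_0$ is canonical, and $K_{W_0}+tN_0$ is ample for
$t\ge2c$.
\end{proof}


\section{The discriminant and moduli b-divisors of a trace}

Let $f\colon(X,B)\to Y$ satisfy (1) and (3). We fix rational top forms
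$\omega_X,\omega_Y$ defining the canonical divisors, and use their pull backs
on finite covers. The space $\Lambda$ consists of $0$ and the rational functions
$u$ on $X$ such that $(X,B-(u))$ is klt over the generic point of $Y$.

Let $P$ be a prime divisor on a birational model of $Y$, with local equation
$t$. For $0\ne u\in\Lambda$, set
$$
w_P(u)=\inf_G\frac{\ord_G(u)+a(G;X,B)}{\ord_G(t)},
$$
where $G$ runs over the geometric valuations of $\C(X)$ lying over $P$. This is
the log canonical threshold of $P$ with respect to $(X,B-(u))$, so it is a
rational number. With the convention $w_P(0)=+\infty$, we have
$$
w_P(u+u')\ge\min\{w_P(u),w_P(u')\},\qquad w_P(au)=\ord_P(a)+w_P(u)
$$
for $a\in\C(Y)$.

\begin{defn}
The {\em discriminant} of a trace $\lambda$ is $\bB=\sum_Pb_PP$, where
$$
1-b_P=\sup\{w_P(u);\ \lambda(u)=1\}.
$$
The {\em moduli b-divisor} of $\lambda$ is $\bM=\overline D-\bK-\bB$.
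\end{defn}

We will see in Proposition~\ref{ident} that these are $\Q$-b-divisors.
By definition,
\begin{equation}\label{multM}
\mult_P\bM=\mult_P\overline D-(1+\ord_P\omega_Y)+(1-b_P).
\end{equation}
A finite extension $K'$ of $\C(Y)$ induces a fiber space by base change and
crepant pull back. Its space $\Lambda'$ is $\Lambda\otimes K'$, and $\lambda$
extends to it by linearity.

\begin{lem}\label{bc}
Let $K'/\C(Y)$ be finite and Galois, and let $P'$ lie over $P$ with ramification
index $e$. Then $\mult_{P'}\bM'=e\mult_P\bM$.
\end{lem}

\begin{proof}
By~\eqref{multM}, we have to show that $1-b_{P'}=e(1-b_P)$. The finite base
change formula~\cite[Lemma 5.1]{A04} gives $w_{P'}(u)=ew_P(u)$ for $u\in\Lambda$.
Hence $1-b_{P'}\ge e(1-b_P)$.

Conversely, let $u\in\Lambda'$ with $\lambda(u)=1$. Choose $a\in K'$ which is
congruent to $1$ at $P'$, and vanishes to high order at the other valuations over
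$P$. Then $\Tr(a)$ is a unit at $P$, and $w_{P'}(\gamma(au))\ge w_{P'}(u)$ for
every $\gamma$ in the Galois group. The element $u_0=\Tr(au)/\Tr(a)$ of $\Lambda$
satisfies $\lambda(u_0)=1$ and $ew_P(u_0)\ge w_{P'}(u)$.
\end{proof}


\section{Quotients of Hodge bundles}

A {\em variation} $\HH$ is a polarized integral variation of pure Hodge
structure on a non-singular quasi-projective variety $U$. We denote by
$\calF=F^p$ its last Hodge bundle, so that $F^{p+1}=0$. The polarization gives a
flat Hermitian form $\langle\,,\rangle$, normalized to agree on $\calF$ with the
Hodge metric. We use the following facts. In (H1)--(H3), $(Z,\Sigma)$ is log
smooth and $U=Z\setminus\Sigma$.

\begin{itemize}
\item[(H1)] The local monodromies are quasi-unipotent. If they are unipotent,
then $\calF$ extends to a nef subbundle $\bar\calF$ of the canonical extension of
$\HH\otimes\calO_U$, compatibly with tensor products and with pull backs of log
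smooth pairs~\cite{Sc,Ka}. We also use the nilpotent orbit theorem, the limit
mixed Hodge structure and the one variable norm estimates of~\cite{Sc}.
\item[(H2)] The variation extends to $Z\setminus\Sigma_0$, where $\Sigma_0$ is the
sum of the components with non-trivial local monodromy~\cite{Gr,Sc}.
\item[(H3)] If the period map is generically immersive, then $K_Z+\Sigma$ is
big~\cite{Zu,BC}.
\item[(H4)] The local system $\HH_\C$ is semi-simple, its isotypic components are
complex subvariations, and its local subsystems of rank one have finite
monodromy~\cite{D71,D87}.
\item[(H5)] The period map to an arithmetic quotient of the period domain is the
composite of a dominant morphism to a quasi-projective variety and a closed
analytic immersion~\cite[Theorem 1.1]{BBT}.
\end{itemize}

\begin{defn}
A {\em Hodge quotient} on $U$ is a variation $\HH$, together with an algebraic
surjection $\calF\to\calQ$ onto a line bundle. A {\em good model} is a log smooth
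pair $(Z,\Sigma)$ with a dominant generically finite morphism
$Z\setminus\Sigma\to U$, such that the local monodromies along $\Sigma$ are
unipotent and the quotient extends to an invertible quotient
$\bar\calF\to\bar\calQ$ on $Z$.
\end{defn}

There is a good model $Z$ which is Galois over $U$: take a level $3$ structure,
and resolve the rational section of ${\mathbb P}(\bar\calF)$ equivariantly. A log
smooth pair which dominates a good model and is generically finite over it is
again a good model, and $\bar\calQ$ pulls back.

Let $s$ be a non-zero rational section of $\calQ$. Its divisor as a section of
$\bar\calQ$ is Galois invariant, so it comes from a $\Q$-Cartier divisor on the
quotient of $Z$. This defines a $\Q$-b-Cartier b-divisor $\bQ$ of $U$, whose pull
back to every good model is the divisor of $s$. By (H1), $\bQ$ is b-nef. Its
$\Q$-linear equivalence class does not depend on $s$, and is compatible with
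tensor powers and dominant pull backs.

\begin{prop}\label{ident}
The moduli b-divisor of a trace is $\Q$-linearly equivalent to the b-divisor
$\bQ$ of a Hodge quotient on an open subset of $Y$.
\end{prop}

\begin{proof}
We follow the covering construction of~\cite[Section 5]{A04}. We may assume that
$X$ and $Y$ are projective. Changing $D$ in its $\Q$-linear equivalence class, we
may also assume that $r$ is minimal. Let $\psi^r=\varphi$, and let $V$ be an
equivariant projective resolution of the normalization of $X$ in $\C(X)(\psi)$.
The morphism $\tilde f\colon V\to Y$ is a contraction, of relative dimension $d$
say. Over a suitable open subset, $R^d\tilde f_*\Z$ modulo torsion is a variation,
with $\calF=\tilde f_*\omega_{V/Y}$.

If a valuation $G'$ of $V$ lies over $G$ with ramification index $m$, then (3)
gives
\begin{equation}\label{val}
1+\ord_{G'}(u\psi\omega_X)=m\big(\ord_G(u)+a(G;X,B)+\ord_Gf^*D\big).
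\end{equation}
Applying this to horizontal valuations, we see that
$u\mapsto\theta_u=u\psi\,\omega_X/\omega_Y$ identifies $\Lambda$ with an
eigenspace of the generic stalk of $\calF$. Extend $\lambda$ by zero on the other
eigenspaces. After shrinking the base we obtain a Hodge quotient, with a section
$s$ which is the image of any $\theta_u$ with $\lambda(u)=1$.

We claim that $\mult_P\bM=\mult_P\bQ$ for every $P$. By Lemma~\ref{bc}, we may
check this after a finite Galois base change. Thus we may assume that $Y$ is a good
model, that $P\subset Y$, and that $V$ has a birational model which is semi-stable
over the generic point of $P$. We denote this model by $V$ again. At the generic
point of $P$ we have $\bar\calF=\tilde f_*\omega_{V/Y}$
\cite[Theorems 4.3 and 4.4]{A04}.

The fiber $\tilde f^*P$ is reduced, $(V,\tilde f^*P)$ is log canonical, and
$\theta_u$ has no horizontal poles. Hence the infimum of
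$(1+\ord_{G'}(u\psi\omega_X))/\ord_{G'}(t)$ is attained at a component of
$\tilde f^*P$. By~\eqref{val}, the order of $\theta_u$ as a section of $\bar\calF$
is
$$
\ord_P\theta_u=w_P(u)+\mult_PD-(1+\ord_P\omega_Y).
$$
The eigensheaf is a direct summand of $\bar\calF$, and it maps onto $\bar\calQ$.
So $\ord_Ps$ is the maximum of $\ord_P\theta_u$ for $\lambda(u)=1$. This maximum is
$\mult_P\bM$, by~\eqref{multM}.
\end{proof}

Let $\calS$ be the kernel of $\calF\to\calQ$, and let $\ell\subseteq\calF$ be its
orthogonal complement. It is a real analytic line subbundle, in general not
holomorphic. Let $\Theta$ be the Chern form of the quotient metric on $\calQ$.

\begin{lem}\label{curv}
The form $\Theta$ is semi-positive, and its kernel consists of the real tangent
vectors along which $\ell$ is flat. On a good model $Z$ of dimension $n$, we have
\begin{equation}\label{mass}
\int_{Z\setminus\Sigma}\Theta^k\wedge\omega_H^{n-k}=\bar\calQ^k\cdot H^{n-k}
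\end{equation}
for every very ample divisor $H$, with Fubini--Study form $\omega_H$. In
particular, $\nu(\bar\calQ)$ is the maximal rank of $\Theta$.
\end{lem}

\begin{proof}
Let $\xi$ be a local unit section of $\ell$, and $v$ a vector of type $(1,0)$. On
$\calF$ the flat connection is $\nabla=\nabla^c+\theta$, where $\nabla^c$ is the
Chern connection and $\theta$ is the Higgs field. Let $p$ be the orthogonal
projection of $\calF$ onto $\calS$. Since $\calS$ is holomorphic,
$p\nabla^c_v\xi=0$. Therefore
$$
\nabla_{v+\bar v}\,\xi\equiv\theta_v\xi+p\nabla^c_{\bar v}\xi\pmod\ell,
$$
and the two terms are orthogonal. By Griffiths' formula~\cite{Gr} and the formula
for the curvature of a quotient, the Hermitian form of $\Theta$ is a positive
constant times $\|\theta_v\xi\|^2+\|p\nabla^c_{\bar v}\xi\|^2$. This proves the
first assertion.

For $k=n$, equation~\eqref{mass} is Koll\'ar's theorem that the Chern forms of the
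Hodge metric compute the Chern numbers of a subquotient bundle of the canonical
extension~\cite[Theorem 5.20]{Ko}. For $k<n$, apply it to the general linear
sections of dimension $k$, and average by Crofton's formula.
\end{proof}

We will need the metric in coordinates. Let $t_1,\ldots,t_n$ be coordinates
centered at a point of a good model, with $\Sigma=\{t_1\cdots t_l=0\}$, and let
$R_j$ be the logarithms of the local monodromies. They are skew-adjoint for
$\langle\,,\rangle$. A frame of $\bar\calF$ has the form
$\exp(\sum_j\frac{\log t_j}{2\pi i}R_j)\,a_k(t)$, where the $a_k$ are holomorphic
functions with values in the space of multivalued flat sections. For $y\in\R^l$,
let $h(t,y)$ be the matrix of the Hermitian form
$$
(a,a')\mapsto\big\langle\exp(2i\textstyle\sum_jy_jR_j)\,a,\,a'\big\rangle
$$
in the basis $a_k(t)$. It is polynomial in $y$, with coefficients real analytic in
$t$. Let $q(t)$ be the row vector of $\bar\calF\to\bar\calQ$ in a frame of
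$\bar\calQ$. It vanishes nowhere. Set
$$
\Phi(t,y)=q(t)\,h(t,y)^{-1}q(t)^*.
$$
For $y_j=y_j(t):=-\frac1{2\pi}\log|t_j|$, the matrix $h$ is the Hodge metric of
$\calF$, and $1/\Phi$ is the squared norm of the frame of $\bar\calQ$.

\begin{lem}\label{growth}
Let $\eta\to\infty$. Assume that each $y_j/\eta$ stays between two positive
constants, and that $|t|\le e^{-c\eta}$ for some $c>0$. Then there is $C$ such that
$h(t,y)$ is positive definite and $\eta^{-C}\le\Phi(t,y)\le\eta^C$ for $\eta\gg0$.
\end{lem}

\begin{proof}
By the nilpotent orbit theorem, $h(0,y)$ is positive definite on a region
$\{y_1,\ldots,y_l\ge y^0\}$. A polynomial which is positive on a closed
semi-algebraic set is bounded below there by a multiple of a power of
$(1+|y|)^{-1}$. So the eigenvalues of $h(0,y)$ lie between two powers of $\eta$.
The difference $h(t,y)-h(0,y)$ is exponentially small, and $q(0)\ne0$.
\end{proof}


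\section{Local monodromy and numerical dimension}\label{bdry}

For $x$ in the universal cover $\tilde U$, we regard $\ell(x)$ as a line in the
space of flat sections. Thus $\ell(\gamma x)=\gamma\ell(x)$ for
$\gamma\in\pi_1(U)$. We call $\gamma$ {\em scalar} if it acts on all the lines
$\ell(x)$ by the same root of unity.

\begin{rem}\label{scalar}
Assume that $\gamma$ is quasi-unipotent on $\HH$, and preserves $\ell(x)$ for all
$x$ in a non-empty open set. Then $\gamma$ is scalar. Indeed, it preserves every
$\ell(x)$ by real analyticity. Its eigenvalue on $\ell(x)$ is continuous in $x$
and takes finitely many values.
\end{rem}

\begin{prop}\label{key}
Let $(W,\Sigma)$ be log smooth, and consider a Hodge quotient on
$W\setminus\Sigma$ whose b-divisor descends to a divisor $N$ on $W$. If $P$ is a
component of $\Sigma$ with $\nu(N|_P)=\nu(N)$, then a small loop around $P$ is
scalar.
\end{prop}

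\begin{proof}
Let $\tau\colon Z\to W$ be a good model, with boundary $\Sigma_Z$, and let $E$ be a
component of $\Sigma_Z$ which dominates $P$. Let $E^\circ$ be the complement in $E$
of the other components. Put $n=\dim Z$ and $\nu=\nu(N)$. By assumption, $\nu<n$ and
\begin{equation}\label{pos}
\bar\calQ^\nu\cdot E\cdot H^{n-\nu-1}>0\quad\mbox{for $H$ ample on $Z$.}
\end{equation}
The logarithms of the local monodromy around $E$ glue to a flat endomorphism $R$
over $\Omega\setminus\Sigma_Z$, where $\Omega$ is a connected analytic neighborhood
of $E$. On $\Omega\setminus\Sigma_Z$, consider the real analytic function
$$
\mu=i\,\langle R\xi,\xi\rangle/\langle\xi,\xi\rangle\in\R,\qquad 0\ne\xi\in\ell.
$$

{\em Step 1: $\mu$ vanishes identically.} We first show that $\mu$ tends to zero
uniformly near $E$. Let $E=\{t_1=0\}$ locally. On the punctured discs in the
direction of $t_1$, the period map decreases distances~\cite{Sc}. So $T=\exp R$
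changes the Hodge norm by a factor $1+O(1/y_1(t))$, uniformly in the other
coordinates. In a suitable orthonormal basis, $T$ is triangular with unit diagonal.
Hence $\|T-1\|^2=\|T\|^2-\rank\HH$ for the Hilbert--Schmidt norm. It follows that
$\|R\|$ tends to zero uniformly, and $|\mu|\le\|R\|$.

By Lemma~\ref{curv}, $\Theta^\nu$ has finite mass. By Skoda's theorem~\cite{Sk}, its
extension by zero is a closed positive current $\Xi$ on $Z$. Equation~\eqref{mass}
holds for all very ample $H$, so we may polarize it:
\begin{equation}\label{pair}
\int\Xi\wedge\alpha\wedge\omega_H^{n-\nu-1}=\bar\calQ^\nu\cdot E\cdot H^{n-\nu-1}
\end{equation}
for every smooth closed form $\alpha$ in the class of $E$. We choose $\alpha$ equal
to $dd^cu$ outside $E$, where $u$ is smooth on $Z\setminus E$, has a logarithmic pole
along $E$, and vanishes outside a compact subset of $\Omega$.

Let $\chi\ge0$ be a smooth function, equal to $0$ on $[0,1]$ and to $1$ on
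$[2,\infty)$. Since $R$ and $\langle\,,\rangle$ are flat, $d\mu$ vanishes on
$\ker\Theta$. As $\Theta$ has rank at most $\nu$, we get $d\mu\wedge\Theta^\nu=0$.
Thus $\chi(\mu^2/\delta)\Theta^\nu$ is closed on $\Omega\setminus\Sigma_Z$ for every
$\delta>0$. By Skoda's theorem again, it extends by zero to a closed current
$\Xi_\delta$ on $\Omega$. This current vanishes in a neighborhood of $E$, so Stokes'
formula gives
$$
\int\Xi_\delta\wedge\alpha\wedge\omega_H^{n-\nu-1}=0.
$$
If $\mu\not\equiv0$, its zero set has measure zero. Letting $\delta\to0$, we conclude
by dominated convergence that~\eqref{pair} vanishes. This contradicts~\eqref{pos}.

{\em Step 2: the metric of $\bar\calQ$ is real analytic across $E^\circ$.} Take
coordinates at a point of $E$, with $E=\{t_1=0\}$. For $y=y(t)$, the column
$h^{-1}q^*$ represents a vector $\xi\in\ell$ with $\langle\xi,\xi\rangle=\Phi$.
Differentiating $h^{-1}$, we obtain
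$$
\frac{\partial\Phi}{\partial y_1}(t,y(t))=-\langle2iR\xi,\xi\rangle=-2\mu\Phi=0.
$$
The functions $\log|t_j|$ are algebraically independent over the ring of real
analytic germs at the origin. To see this, complexify a relation and continue it
around the divisors $t_j=0$. Therefore {\em the rational function $\Phi(t,y)$ does
not depend on $y_1$}.

At a point of $E^\circ$ there is only the variable $y_1$, and we may replace it by a
large constant $y^0$. The matrix $h(t,y^0)$ is real analytic and positive definite
near the origin, which proves the claim. In particular, $\Theta$ extends to a real
analytic form across $E^\circ$.

{\em Step 3: $\Theta|_{E^\circ}$ has generic rank $\nu$.} On $E^\circ$ we have the
primitive limit variation
$$
\HH_0=\ker R/(\ker R\cap\im R),
$$
polarized by $\langle\,,\rangle$. Since $F^{p+1}=0$, the space $\bar\calF$ is
primitive in the limit mixed Hodge structure. So its part of central weight is
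$\calF_0=\bar\calF\cap\ker R=F^p\HH_0$, and its other weights are larger.

At a point of $E^\circ$, the products under $h(t,y_1)$ with vectors of $\calF_0$ do
not depend on $y_1$. On the orthogonal complement of $\calF_0$, the form $h(t,y_1)$
tends to infinity with $y_1$, by the norm estimates. Letting $y_1\to\infty$, we see
that $\Phi$ is the squared norm of the linear form $q|_{\calF_0}$. As $\Phi>0$, the
bundle $\bar\calQ|_{E^\circ}$ is a Hodge quotient of $\HH_0$, and the metric of
Step 2 is its quotient metric. The quotient map is algebraic, because $\calF_0$ is
cut out in $\bar\calF|_E$ by the residue of the connection.

The local monodromies of $\HH_0$ are unipotent, so this Hodge quotient has a good
model $\sigma\colon E'\to E$ with $\sigma$ birational. Let $\bar\calQ_0$ be its
extension to $E'$. We claim that $\bar\calQ_0=\sigma^*(\bar\calQ|_E)$. Take a disc
with parameter $z$, transversal to a boundary component of $E'$ at a general point.
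By Lemma~\ref{growth}, the norm of a frame of $\bar\calQ_0$ along the disc lies
between two powers of $-\log|z|$.

The same holds for a frame of $\bar\calQ|_E$. Indeed, in coordinates centered at the
image of the origin, the disc is given by $t_1=0$ and $|t_j|\asymp|z|^{m_j}$ for
$2\le j\le l$, with $m_j\ge1$. By Step 2 we may compute $\Phi$ with $y_j=y_j(t)$ for
$j\ge2$, and $y_1=y_2$. Then Lemma~\ref{growth} applies. The ratio of the two frames
is meromorphic, so it has neither a zero nor a pole. This proves the claim.

By Lemma~\ref{curv} on $E'$, the generic rank of $\Theta|_{E^\circ}$ is
$\nu(\bar\calQ|_E)=\nu$.

{\em Step 4.} Choose a general point of $E^\circ$, and coordinates near it in which
$\tau(t_1,t')=(t_1^e,t')$. There $\Theta$ is a closed form of constant rank $\nu$. Its
kernel is tangent to the fibers of a smooth submersion $\rho$ to $\R^{2\nu}$. By
Step 3, $\rho|_E$ is also a submersion.

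The rotation $\zeta(t_1,t')=(e^{2\pi i/e}t_1,t')$ preserves $\Theta$, and fixes $E$
pointwise. Since every nearby fiber of $\rho$ meets $E$, we have
$\rho\circ\zeta=\rho$. Complete $(\rho,t_1)$ to a system of smooth coordinates, using
functions of $t'$. Rotating $t_1$ in these coordinates, we join any nearby point
$x\notin E$ to $\zeta x$ inside a fiber of $\rho$. The image of this path in $W$ is a
simple loop around $P$, along which $\ell$ is flat. So the local monodromy preserves
$\ell(x)$ for $x$ in an open set, and Remark~\ref{scalar} applies.
\end{proof}


\section{Descent and adjoint ampleness}

\begin{thm}\label{hodge}
Let $\bQ$ be the b-divisor of a Hodge quotient on $U$. There exist a dominant
rational map $g\colon U\dashrightarrow W$ with irreducible general fibers, to a
projective variety with canonical singularities, and a nef $\Q$-Cartier divisor $N$
on $W$, such that $\bQ\sim_\Q g^*\overline N$ and $N+\epsilon K_W$ is ample for
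$0<\epsilon\ll1$.
\end{thm}

\begin{proof}
{\em Step 1: we may assume that scalar elements act trivially on $\HH$.} The scalar
elements form a normal subgroup $\Gamma_s$ of $\pi_1(U)$. The corresponding roots of
unity have degree at most $\rank\HH$ over $\Q$, so their orders divide some integer
$m$. Let $\HH'$ be the local system of $\Gamma_s$-invariants in $\HH^{\otimes m}$.
Its complexification is a sum of isotypic components, so $\HH'$ is a subvariation by
(H4). It contains $\ell^{\otimes m}$.

The map $\calF^{\otimes m}\to\calQ^m$ therefore vanishes on the last Hodge bundle of
the orthogonal complement of $\HH'$. Thus $\calQ^m$ is a Hodge quotient of $\HH'$,
with line $\ell^{\otimes m}$ and b-divisor $m\bQ$. Its group of scalar elements is
again $\Gamma_s$. We replace $(\HH,\calQ)$ by $(\HH',\calQ^m)$.

{\em Step 2: descent.} Let $\calK$ be the distribution of the vectors $v$ such that
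$\nabla_v$ preserves the Hodge filtration and the subbundle $\calS$. On a finite
\'etale cover of $U$, the monodromy lies in a torsion free arithmetic group. By (H5),
$\HH$ is then pulled back from an algebraic period image. Over the non-singular locus
of this image, $\calQ$ defines a morphism from the cover to the projectivized Hodge
bundle. The kernel of its differential is $\calK$. So the general leaves of $\calK$
are algebraic.

After shrinking $U$, these leaves are the fibers of a smooth morphism
$g\colon U\to W^\circ$, which is a topological fibration with connected fibers. The
Hodge metric and the line $\ell$ are flat along the fibers. Hence the kernel of
$\pi_1(U)\to\pi_1(W^\circ)$ acts on the lattice through a finite group, and preserves
every $\ell(x)$. By Remark~\ref{scalar} and Step 1, it acts trivially.

It follows that $\HH$, its filtration and $\calS$ descend to $W^\circ$. For the
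resulting Hodge quotient, $\calK$ is generically zero, and scalar elements still act
trivially. Shrinking $W^\circ$, we find a log smooth compactification $(W,\Sigma)$ to
which its b-divisor descends, as a nef divisor $N$. Then $\bQ\sim_\Q g^*\overline N$.

By Lemma~\ref{model}, it remains to show that $K_W+cN$ is big for $c\gg0$. We may
assume that $\dim W>0$ and $N$ is not big. Let $\Sigma_0\le\Sigma$ be the sum of the
components with non-trivial local monodromy.

{\em Step 3: $K_W+\Sigma_0+cN$ is big for $c\gg0$.} By (H2), the variation extends to
$W\setminus\Sigma_0$. Let $W_1\to W\setminus\Sigma_0$ be a finite \'etale cover whose
monodromy lies in a torsion free arithmetic group, and let $W_1\to\Pi_0$ be the
dominant morphism of (H5). Choose a log smooth pair $(\Pi,\Sigma_\Pi)$ such that $\Pi$
maps birationally onto a compactification of $\Pi_0$, and $\Pi\setminus\Sigma_\Pi$ is
the preimage of $\Pi_0$. By (H3), $K_\Pi+\Sigma_\Pi$ is big.

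Choose a projective birational model $Z$ of $W_1$, with morphisms $\tau\colon Z\to W$
and $\pi\colon Z\to\Pi$, such that $(Z,\Sigma_Z)$ is log smooth for
$\Sigma_Z=\tau^{-1}(\Sigma_0)$. Then $\pi^{-1}(\Sigma_\Pi)\subseteq\Sigma_Z$.

Along the fibers of $\pi$ the Hodge structure is constant, so $\ell$ is flat exactly
in the directions where $\calS$ is flat. Since $\calK$ is generically zero, $\Theta$
is generically positive on the general fiber. By Lemma~\ref{curv}, $\tau^*N$ is big on
its components. In particular $k=\dim\Pi\ge1$. For $H$ ample on $\Pi$, the nef divisor
$\pi^*H+\tau^*N$ has positive top self-intersection. Therefore, for
$A=\pi^*(K_\Pi+\Sigma_\Pi)$, the divisor $A+\tau^*N$ is big. Moreover,
$$
\calO_Z(A)\subseteq\Omega^k_Z(\log\Sigma_Z)\subseteq
\Omega^1_Z(\log\Sigma_Z)^{\otimes k}.
$$
By Lemma~\ref{cp}, $K_Z+\Sigma_Z+c\tau^*N$ is big for $c\gg0$. Since $W_1$ is \'etale
over $W\setminus\Sigma_0$, the push forward of this divisor is
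$(\deg\tau)(K_W+\Sigma_0+cN)$. The claim follows.

{\em Step 4.} A loop around a component $P$ of $\Sigma_0$ is not scalar, by Step 1.
Proposition~\ref{key} gives $\nu(N|_P)<\nu(N)$. By Step 3 and Lemma~\ref{remove},
$K_W+cN$ is big for $c\gg0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{m}]
By Proposition~\ref{ident}, $\bM\sim_\Q\bQ$ for a Hodge quotient. So $\bM$ is
$\Q$-b-Cartier and b-nef, and $\bK+\bB=\overline D-\bM$ is $\Q$-b-Cartier. Take for
$Y'$ a non-singular projective model over $Y$ to which $\bM$ descends, and on which the
map $g$ of Theorem~\ref{hodge} is a morphism.
\end{proof}


\section{Adjunction and abundance}

\begin{proof}[Proof of Theorem~\ref{adj}]
A splitting defines a trace $\lambda$. Let $\bB$ and $\bM$ be its b-divisors. Since
$(X,B)$ is klt, $1-b_P\ge w_P(1)>0$ for every $P$.

We claim that $B_Y$ is effective. Suppose that $b_P<0$ for a prime divisor
$P\subset Y$, with local equation $t$. Then there is $u\in\Lambda$ with $\lambda(u)=1$
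and $w_P(u/t)>0$. The last condition means that $u/t$ is a section of
$f_*\calO_X(\lceil\bA(X,B)\rceil)$ at the generic point of $P$. But its image $1/t$
under the splitting is not regular, a contradiction.

We apply Theorem~\ref{m}, and pass to higher models. After flattening $g$ and resolving
singularities, we obtain a birational morphism $\sigma\colon Y'\to Y$ and a contraction
$g\colon Y'\to W$ with the following properties:
\begin{itemize}
\item[(a)] $Y'$ and $W$ are non-singular and projective. Every prime divisor of $Y'$
whose image in $W$ has codimension at least two is $\sigma$-exceptional.
\item[(b)] $\sigma^*D\sim_\Q K_{Y'}+B_{Y'}+g^*N$, where $N$ is nef and $K_W+cN$ is big
for some integer $c\ge1$.
\item[(c)] $B_{Y'}$ has simple normal crossings support and coefficients less than one.
Its negative part is $\sigma$-exceptional.
\end{itemize}
Let $B^+$ be the positive part of $B_{Y'}$, and let $F$ be a very general fiber of $g$.
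By (b), $K_F+B^+|_F$ is pseudo-effective. It has non-negative Kodaira dimension by
Theorem~\ref{quote}(c). If $\kappa(D)\ge0$, this follows directly from (b). Thus
$g_*\calO_{Y'}(m(K_{Y'/W}+B^+))\ne0$ for some $m$.

Write $K_W+cN\sim_\Q2A+E$, with $A$ ample and $E\ge0$. By Theorem~\ref{quote}(b), a
multiple of $K_{Y'/W}+B^++g^*A$ has a non-zero section over the complement of a subset
of codimension at least two in $W$. By (a), its poles are $\sigma$-exceptional. Using
(b) and (c), we obtain
$$
\sigma^*D+(c-1)g^*N\sim_\Q G+g^*A,\qquad\sigma_*G\ge0.
$$
Therefore
$$
(1+\epsilon)\sigma^*D\sim_\Q K_{Y'}+B_{Y'}+\epsilon G+
g^*\big((1-\epsilon(c-1))N+\epsilon A\big).
$$
For $0<\epsilon\ll1$, the log pair $(Y',B_{Y'}+\epsilon G)$ is klt, and the last term is
the pull back of an ample divisor. Replace this term by a general effective
$\Q$-divisor $L$ in its $\Q$-linear equivalence class, so that $(Y',\Delta')$ is klt for
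$\Delta'=B_{Y'}+\epsilon G+L$.

The divisor $\Delta=\sigma_*\Delta'$ is effective, and
$K_Y+\Delta\sim_\Q(1+\epsilon)D$. Moreover $K_{Y'}+\Delta'=\sigma^*(K_Y+\Delta)$, so
$(Y,\Delta)$ is klt. The last assertion follows from Theorem~\ref{quote}(c), applied to
$(Y,\Delta)$.
\end{proof}


\section{A fibration in curves of genus two}\label{exa}

We show that the parameter $\epsilon$ is needed in both theorems. The example compares
Galois conjugate eigenspaces of a cyclic cover, as in~\cite{CD}. An abstract variation
with a similar behaviour appears in~\cite[Example 4.7]{BFMT}.

Let $f\colon X\to Y$ be a contraction of non-singular projective varieties, whose
generic fiber $C$ is a curve of genus two carrying a divisor class $\eta$ of order $7$.
We take $Y$ to be a threefold which dominates the moduli space of curves of genus two.
For $j\not\equiv0\pmod7$, the space $H^0(K_C+j\eta)$ is generated by one section
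$\omega_j$. Let $G_j$ be its divisor. Choose $\varphi$ with $(\varphi)|_C=7(G_1-K_C)$,
and set $B=-K-\frac17(\varphi)$. Then $B|_C=-G_1$ and $h^0(C,G_1)=1$, so (1), (2) and (3)
hold. We may assume that $\bM$ descends to $Y$.

\begin{prop}\label{nonab}
We have $\nu(M_Y)=1$ and $\kappa(M_Y)\le0$.
\end{prop}

\begin{proof}
The first cohomology of the \'etale cover defined by $\eta$ has six non-trivial
eigenspaces $\VV_j$. They are Galois conjugate local systems, with Hodge numbers
$(1,1)$. The quotient $\calQ$ is the Hodge line generated by $\omega_1$. At a general
point, the cotangent space of $Y$ is $H^0(2K_C)$, and the Higgs field of $\VV_j$ is given
by $\omega_j\omega_{-j}\ne0$. Thus $\Theta$ has rank one, and $\nu(M_Y)=1$ by
Lemma~\ref{curv}.

Suppose that $\kappa(M_Y)=1$. On a higher model, $M_Y$ is then numerically trivial on the
general fiber $S$ of its Iitaka fibration, which is a surface. So the Higgs field of
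$\VV_1$ vanishes along $S$, and $\VV_1|_S$ is a sum of two local systems of rank one. By
(H4) it has finite monodromy, and so have its conjugates $\VV_j|_S$. Their Higgs fields
vanish as well, by the theorem of the fixed part~\cite{Sc}. Hence all the differentials
$\omega_j\omega_{-j}$ are conormal to $S$, and they are proportional.

Write $G_1=p+q$ on a general fiber, and let $\iota$ be the hyperelliptic involution. Then
$G_{-1}=\iota p+\iota q$. The six distinct divisors $G_j$ are all contained in
$p+q+\iota p+\iota q$, and none of them is canonical. But this divisor contains at most
six effective divisors of degree two, and one of them, $p+\iota p$, is canonical. This is
a contradiction.
\end{proof}

\begin{rem}\label{eps}
We may replace $Y$ by a non-singular generically finite cover of general type. If
$\kappa(M_Y)=0$, the unique effective divisor $\Q$-linearly equivalent to $M_Y$ is
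non-zero, and by ramifying along it we may assume that one of its coefficients exceeds
one. Now replace $B$ by $B-f^*B_Y$. The moduli part is unchanged, the discriminant on $Y$
becomes zero, and $(X,B)$ is klt~\cite[Theorem 3.1, Remark 3.3]{A04}. It follows that
$f_*\calO_X(\lceil\bA(X,B)\rceil)=\calO_Y$, and $D=K_Y+M_Y$ is big. So the assumptions of
Theorem~\ref{adj} hold. However, there is no effective $\Delta$ with $(Y,\Delta)$ klt and
$K_Y+\Delta\sim_\Q D$.
\end{rem}


\end{document}
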